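\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\vt}{\mathbin{\bar{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Relative Embeddability and Amalgamated Free Products via Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\leftskip 0.5in \rightskip 0.5in
\noindent\textsc{Abstract.} We give a short proof of Gao's theorem that $\ast_N M$ embeds into an ultrapower of $R \vt N_1$ whenever $N \subseteq M$ is relatively embeddable with respect to $N_1$. The free copies of $M$ are written down directly from averages of inner automorphisms. No embedding theorem for free products is assumed, and the only source of freeness is the free group.\par
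\leftskip 0in \rightskip 0in

\medskip

\section{\sc Introduction}

\medskip

The embedding problem of Connes [Con76] asks whether every finite von Neumann algebra with separable predual sits inside an ultrapower of the hyperfinite $\textrm{II}_1$ factor $R$. Since the answer is no [JNV+20], one would like to know which constructions preserve embeddability. For the amalgamated free product $\ast_N M$ of finitely or countably many copies of $M$, Gao isolated the following sufficient condition.

\begin{defn}[{[Gao20]}]
Let $N \subseteq M$ and $N_1$ be finite von Neumann algebras. The inclusion $N \subseteq M$ is \textit{relatively embeddable} with respect to $N_1$, or RE/$N_1$, if there is a commuting square of tracial embeddings
\begin{center}
\begin{tikzcd}
    {\prod_{\omega} A_k \vt N_1} \arrow[hookleftarrow]{r}\arrow[hookleftarrow]{d}
        & M \arrow[hookleftarrow]{d} \\
    {\prod_{\omega} B_k \vt N_1} \arrow[hookleftarrow]{r}
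        & N
\end{tikzcd}
\end{center}
in which $\omega$ is an ultrafilter, each $A_k$ is a QWEP finite von Neumann algebra, and each $B_k \subseteq A_k$ is hyperfinite. Being a commuting square means that the conditional expectation onto $\prod_\omega B_k \vt N_1$ agrees on $M$ with the one onto $N$.
\end{defn}

Our purpose is to give an elementary proof of the following:

\begin{thm}[{[Gao20, Theorems 1.1 and 2.1]}]
Suppose $N \subseteq M$ is RE/$N_1$. Then $N \subseteq \ast_N M$ is also RE/$N_1$, and there is a tracial embedding of $\ast_N M$ into an ultrapower of $R \vt N_1$.
\end{thm}

The original proof reduces the theorem to the embeddability of $\ast_B A$ for $A$ QWEP and $B$ hyperfinite. It then passes to $B = R$, by way of crossed products with the infinite symmetric group, then to $B = \M_n$, and finally to $B = \mathbb{C}$. There it quotes the free product theorem [Jun05, Theorem 7.15], whose tracial case is a consequence of Voiculescu's asymptotic freeness for random matrices [Voi98]. One can instead quote the hyperfinite case from Brown, Dykema, and Jung [BDJ08], who prove an operator-valued asymptotic freeness theorem, or from Popa [Pop14, Corollary 0.2], who constructs free unitaries by incremental patching. Each of these routes rests on a substantial theorem which produces freeness. The recent papers [GKMP26] and [GJK+26] obtain related embeddings from Toeplitz--Pimsner algebras. They work in operator norm, which we do not attempt.

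An example shows how such theorems can be avoided. Let $u_1, \dots, u_4 \in \M_2$ be the identity and the three Pauli matrices, so that $\frac{1}{4} \sum_j u_j x u_j^* = \tau(x)1$. Embed $\M_2$ into $l_\infty^4 \otimes \M_2$ by $x \mapsto (u_j x u_j^*)_j$. On this copy of $\M_2$, the expectation onto $1 \otimes \M_2$ is just the trace. Hence, with $\F$ a free group,
\begin{equation*}
    \ast_{\mathbb{C}} \M_2 \hookrightarrow \ast_{1 \otimes \M_2} (l_\infty^4 \otimes \M_2) = (\ast_{\mathbb{C}}\, l_\infty^4) \otimes \M_2 \hookrightarrow L(\F) \otimes \M_2,
\end{equation*}
and the last algebra is embeddable because $\F$ is residually finite. All that mattered was that the expectation onto the amalgam is an average of automorphisms. For a hyperfinite subalgebra of a finite factor this is true approximately (Lemma 3.1), and that is enough to prove Theorem 1.1 in one step.

The ingredients are known. Lemma 3.1 is a standard convexity argument of Dixmier type, and the two facts behind it are combined in the same way in the proof of [Pop14, Theorem 2.1]. Dilating an average of automorphisms by tensoring with an abelian algebra is a familiar device, see [KM87]. The closest construction is that of [BDJ08], which uses independent random unitaries commuting with a finite-dimensional subalgebra. Our observation is that the sample spaces of such unitaries should be made free instead of independent. Then one only needs to know the mean of $uxu^*$, and there are no higher moments to estimate.

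Section 2 fixes notation and Section 3 contains the proof. The Appendix, which the proof does not use, derives a converse from the same formula.

\medskip

\section{\sc Conventions and Preliminaries}

\medskip

\begin{rmk}
Every finite von Neumann algebra comes with a faithful normal tracial state $\tau$. Subalgebras are unital, and embeddings are unital and trace-preserving. We write $E_N$ for the trace-preserving conditional expectation onto $N$; it is the orthogonal projection for $\|\cdot\|_2$. Of a hyperfinite algebra we only use that each finite subset is arbitrarily $\|\cdot\|_2$-close to some finite-dimensional subalgebra.

No separability is assumed, and ultrafilters may live on any set. The class of a bounded family $(x_k)$ in an ultraproduct is $(x_k)^\circ$. The expectation onto an ultraproduct of subalgebras is computed coordinatewise. An iterated ultraproduct $\prod_{k \to \omega} \prod_{\lambda \to \omega_k}$ is a single ultraproduct over the pairs $(k, \lambda)$, taken along the \textit{iterated ultrafilter} $\U$ given by $\lim_\U = \lim_{k \to \omega} \lim_{\lambda \to \omega_k}$.
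\end{rmk}

Let $I$ be the finite or countable set indexing the copies of $M$. We shall use three standard facts.

\medskip

(A) \textit{QWEP.} A finite von Neumann algebra is QWEP iff it embeds into an ultrapower of $R$ [Kir93]. (See also [Oza04, Sections 4 and 6]. The usual statement is for separable predual, and both conditions can be tested on subalgebras with separable predual.) As in [Gao20], this only serves to translate the term QWEP. Ultrapowers of $R$ are factors.

\medskip

(B) \textit{Free groups.} Let $\F$ be the free group on generators $(g_i)_{i \in I}$, and let $C_i = L(\langle g_i \rangle) \simeq L^\infty[0,1]$. Since nonempty reduced words in $\F$ differ from $e$, we have $\tau(c_1 \cdots c_n) = 0$ whenever $c_l \in C_{i_l}$, $\tau(c_l) = 0$, and $i_l \neq i_{l+1}$. Moreover, $L(\F)$ embeds into an ultrapower of $R$. Indeed, by residual finiteness there is a decreasing sequence of finite index normal subgroups $H_n$ with trivial intersection, and each $g \neq e$ acts on $l_2(\F/H_n)$ with trace zero for large $n$.

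\medskip

(C) \textit{The definition of $\ast_N M$} (see [VDN92]). This algebra is generated by copies $M_i$ of $M$, $i \in I$, which share $N$. A \textit{reduced word} is a product $x_1 \cdots x_n$ with $n \geq 1$, $x_l \in M_{i_l}$, $E_N(x_l) = 0$, and $i_l \neq i_{l+1}$. The expectation $E_N$ vanishes on reduced words, and these span, together with $N$, a dense $*$-subalgebra. This determines all joint moments of the $M_i$. Consequently, embeddings $\pi_i$ of $M$ into one finite von Neumann algebra combine to an embedding of $\ast_N M$ as soon as they agree on $N$ and $\tau(\pi_{i_1}(x_1) \cdots \pi_{i_n}(x_n)) = 0$ for every reduced word.

\medskip

We record a routine consequence (cf.\ [Gao20, Proposition 2.1]):

\begin{prop}
If the finite von Neumann algebras $A_k$ are QWEP, then so are the algebras $L(\F) \vt A_k$, and $\prod_\omega A_k \vt N_1$ embeds into an ultrapower of $R \vt N_1$.
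\end{prop}

\begin{proof}
For any finite von Neumann algebra $S$ and ultrafilter $\nu$, the map $(r_n)^\circ \otimes s \mapsto (r_n \otimes s)^\circ$ preserves the trace, so it embeds $R^\nu \vt S$ into $(R \vt S)^\nu$. By (A) and (B), $L(\F) \vt A_k$ therefore embeds into an iterated ultrapower of $R \vt R \simeq R$. Likewise each $A_k \vt N_1$ embeds into an ultrapower of $R \vt N_1$, and we take the ultraproduct of these embeddings.
\end{proof}

\medskip

\section{\sc Averaging and Proof of the Main Theorem}

\medskip

One lemma is needed.

\begin{lemma}
Let $B$ be a hyperfinite subalgebra of a finite factor $A$, and let $N_1$ be a finite von Neumann algebra. There is a net $(\Phi_\lambda)$ of convex combinations of inner automorphisms of $A \vt N_1$ such that $\|\Phi_\lambda(a) - E_{B \vt N_1}(a)\|_2 \to 0$ for all $a \in A \vt N_1$.
\end{lemma}

\begin{proof}
A strongly convergent net of contractions on $L^2(A)$ remains so after tensoring with the identity of $L^2(N_1)$, so we may assume $N_1 = \mathbb{C}$. It suffices to approximate $E_B$ on finitely many elements $a_1, \dots, a_n \in A$. If $D \subseteq B$ is a finite-dimensional subalgebra which nearly contains each $E_B(a_l)$, then $E_D(a_l) = E_D(E_B(a_l))$ is close to $E_B(a_l)$. So we may also assume $B$ is finite-dimensional.

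In this case $(B' \cap A)' \cap A = B$. Indeed, let $y \in A$ commute with $B' \cap A$, and let $z$ be a minimal central projection of $B$. As $Bz$ is a matrix algebra in the factor $zAz$, we have $zAz = Bz \otimes S$, where $S = z(B' \cap A)$ is a factor. The element $yz$ lies in $zAz$ and commutes with $S$, so $yz \in Bz$. Summing over $z$ gives $y \in B$.

Now let $K$ be the $\|\cdot\|_2$-closed convex hull of the tuples $(ua_1u^*, \dots, ua_nu^*)$, where $u$ runs over the unitaries of $B' \cap A$. We have $K \subseteq A^n$, since closed balls of $A$ are closed in $L^2(A)$. The unique element $(y_1, \dots, y_n)$ of least Hilbert norm in $K$ is fixed by all these conjugations, so $y_l \in B$. Since $E_B(ua_lu^*) = E_B(a_l)$ for every such $u$, we get $y_l = E_B(y_l) = E_B(a_l)$. Thus $(E_B(a_1), \dots, E_B(a_n)) \in K$, as required.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Regard $M$ as a subalgebra of $\prod_\omega A_k \vt N_1$ as in Definition 1.1. The commuting square condition reads
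\begin{equation}\label{square}
    E_N(x) = (E_{B_k \vt N_1}(x_k))^\circ \quad \text{for all } x = (x_k)^\circ \in M.
\end{equation}
It is unaffected by enlarging the $A_k$, so by (A) we may assume they are QWEP factors. For each $k$, take a net $(\Phi_{k,\lambda})_\lambda$ from Lemma 3.1 for $B_k \subseteq A_k$, and an ultrafilter $\omega_k$ containing the tails of its index set. Let $\U$ be the iterated ultrafilter on the pairs $(k, \lambda)$.

Fix $(k, \lambda)$ and write $\Phi_{k,\lambda} = \sum_j t_j \alpha_j$, a finite convex combination of inner automorphisms. For each $i \in I$, choose projections $p_{ij} \in C_i$ with $\sum_j p_{ij} = 1$ and $\tau(p_{ij}) = t_j$. Then
\begin{equation}\label{formula}
    \theta^i_{k,\lambda}: A_k \vt N_1 \rightarrow L(\F) \vt A_k \vt N_1, \qquad \theta^i_{k,\lambda}(a) = \sum_j p_{ij} \otimes \alpha_j(a)
\end{equation}
is a trace-preserving $*$-homomorphism, and $(\tau \otimes \id) \circ \theta^i_{k,\lambda} = \Phi_{k,\lambda}$. We obtain embeddings
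\begin{equation*}
    \pi_i,\, \iota: M \rightarrow \prod\nolimits_\U L(\F) \vt A_k \vt N_1, \qquad \pi_i(x) = (\theta^i_{k,\lambda}(x_k))^\circ, \qquad \iota(x) = (1 \otimes x_k)^\circ.
\end{equation*}
Put $Q = \prod_\U 1 \otimes A_k \vt N_1$, so that $E_Q$ applies $\tau \otimes \id$ in each coordinate. By the choice of the nets and \eqref{square},
\begin{equation}\label{mean}
    E_Q(\pi_i(x)) = (1 \otimes \Phi_{k,\lambda}(x_k))^\circ = (1 \otimes E_{B_k \vt N_1}(x_k))^\circ = \iota(E_N(x)).
\end{equation}
Both hypotheses of (C) will follow from this identity.

If $x \in N$, then \eqref{mean} says that $\iota(x)$ is an orthogonal projection of $\pi_i(x)$. These two vectors have the same norm $\|x\|_2$, so they are equal. Thus all $\pi_i$ agree with $\iota$ on $N$.

If $E_N(x) = 0$, then \eqref{mean} gives $\pi_i(x) = \pi_i(x) - E_Q(\pi_i(x))$, which has coordinates
\begin{equation*}
    \sum_j (p_{ij} - t_j 1) \otimes \alpha_j(x_k).
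\end{equation*}
Here each $p_{ij} - t_j 1$ is an element of $C_i$ of trace zero. For a reduced word $x_1 \cdots x_n$, the product $\pi_{i_1}(x_1) \cdots \pi_{i_n}(x_n)$ therefore has coordinates which are finite sums of terms $c_1 \cdots c_n \otimes a$ with $c_l \in C_{i_l}$ and $\tau(c_l) = 0$. By (B),
\begin{equation}\label{free}
    E_Q(\pi_{i_1}(x_1) \cdots \pi_{i_n}(x_n)) = 0.
\end{equation}
In particular this product has trace zero. By (C), the $\pi_i$ combine to an embedding
\begin{equation*}
    \pi: \ast_N M \rightarrow \prod\nolimits_\U (L(\F) \vt A_k) \vt N_1.
\end{equation*}
By Proposition 2.1, the algebras $L(\F) \vt A_k$ are QWEP, and so the right-hand side embeds into an ultrapower of $R \vt N_1$.

Finally, let $Q_0 = \prod_\U (1 \otimes B_k) \vt N_1 \subseteq Q$. It contains $\pi(N) = \iota(N)$, and by \eqref{free} the map $E_{Q_0} \circ \pi$ vanishes on reduced words. Hence $E_{Q_0} \circ \pi = \pi \circ E_N$ on a dense subalgebra, and so on all of $\ast_N M$. This is the commuting square which shows that $N \subseteq \ast_N M$ is RE/$N_1$.
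\end{proof}

\begin{rmk}
Suppose $\omega$ lives on $\mathbb{N}$ and the given $A_k$ have separable preduals. The nets are only required to converge on the given algebras $A_k \vt N_1$, so they can be chosen to be sequences. All the ultrafilters above can then be taken on countable sets, whatever $N_1$ is.
\end{rmk}

\medskip

\section{\sc Appendix}

\medskip

For a factor $N_1$, Junge and Gao showed that $N \subseteq M$ is RE/$N_1$ iff $(M \vt L^\infty(S^1)) \ast_N M$ embeds into an ultrapower of $R \vt N_1$ [Gao20, Theorem 7.1]. Formula \eqref{formula}, with a different choice of projections, gives a converse to Theorem 1.1 for every $N_1$:

\begin{thm}
Let $I = \mathbb{N}$. If $\ast_N M$ embeds into an ultrapower $P = (R \vt N_1)^\nu$, then $N \subseteq M$ is RE/$N_1$.
\end{thm}

\begin{proof}
Let $\rho_j: M \to P$ be the embedding of the $j$-th copy. Let $q_{m1}, \dots, q_{mm} \in \M_m$ be the projections onto the vectors of the Fourier basis, so that all their diagonal entries equal $1/m$. For a free ultrafilter $\omega$ on $\mathbb{N}$, define an embedding
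\begin{equation*}
    \pi: M \rightarrow \prod_{m \to \omega} \M_m \otimes P, \qquad \pi(x) = \Big(\sum_{j=1}^m q_{mj} \otimes \rho_j(x)\Big)^\circ.
\end{equation*}
If $x \in N$, then $\pi(x) = (1 \otimes \rho_1(x))^\circ$ lies in $Q = \prod_\omega l_\infty^m \otimes P$. If $E_N(x) = 0$, the vectors $\rho_j(x)$ are pairwise orthogonal, so the average of the first $m$ of them has norm $\|x\|_2/\sqrt{m}$. Hence
\begin{equation*}
    E_Q(\pi(x)) = \Big(1 \otimes \frac{1}{m} \sum_{j=1}^m \rho_j(x)\Big)^\circ = 0.
\end{equation*}
Thus $E_Q \circ \pi = \pi \circ E_N$. After passing to the iterated ultrafilter, this is Definition 1.1 for the inclusions $l_\infty^m \otimes R \subseteq \M_m \otimes R$.
\end{proof}

\bigskip

\begin{center}
    \textsc{References}
\end{center}

\medskip

\leftskip 0.25in
\parindent -0.25in

[BDJ08] Brown, N.P., Dykema, K.J., and Jung, K. \textit{Free entropy dimension in amalgamated free products}. With an appendix by W. L\"uck. Proc. Lond. Math. Soc. 97 (2008), pp. 339-367.

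\smallskip

[Con76] Connes, A. \textit{Classification of injective factors}. Ann. Math. 104 (1976), pp. 73-115.

\smallskip

[Gao20] Gao, W. \textit{Relative embeddability of von Neumann algebras and amalgamated free products}. With an appendix by M. Junge and D. Gao. arXiv: 2012.07940, 2020.

\smallskip

[GJK+26] Gao, D., Junge, M., Kunnawalkam Elayavalli, S., Patchell, G., and Robert, L. \textit{Selfless $C^*$-correspondences, operator valued $C^*$-probability spaces and completely positive maps}. arXiv: 2607.20361, 2026.

\smallskip

[GKMP26] Gao, D., Kunnawalkam Elayavalli, S., Manzoor, A., and Patchell, G. \textit{A new source of purely finite matricial fields}. arXiv: 2603.24502, 2026.

\smallskip

[JNV+20] Ji, Z., Natarajan, A., Vidick, T., Wright, J., and Yuen, H. $\mathrm{MIP}^* = \mathrm{RE}$. arXiv: 2001.04383, 2020.

\smallskip

[Jun05] Junge, M. \textit{Embedding of the operator space OH and the logarithmic `little Grothendieck inequality'}. Invent. math. 161 (2005), pp. 225-286.

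\smallskip

[Kir93] Kirchberg, E. \textit{On non-semisplit extensions, tensor products and exactness of group $C^*$-algebras}. Invent. math. 112 (1993), pp. 449-489.

\smallskip

[KM87] K\"ummerer, B. and Maassen, H. \textit{The essentially commutative dilations of dynamical semigroups on $M_n$}. Comm. Math. Phys. 109 (1987), pp. 1-22.

\smallskip

[Oza04] Ozawa, N. \textit{About the QWEP conjecture}. Internat. J. Math. 15 (2004), pp. 501-530.

\smallskip

[Pop14] Popa, S. \textit{Independence properties in subalgebras of ultraproduct $\mathrm{II}_1$ factors}. J. Funct. Anal. 266 (2014), pp. 5818-5846.

\smallskip

[VDN92] Voiculescu, D.V., Dykema, K.J., and Nica, A. \textit{Free random variables}. American Mathematical Society, 1992.

\smallskip

[Voi98] Voiculescu, D.V. \textit{A strengthened asymptotic freeness result for random matrices with applications to free entropy}. Internat. Math. Res. Notices (1998), no. 1, pp. 41-63.

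\end{document}
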